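\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\st}{st}

\begin{document}

\title[Lie-like decompositions via minimal supplements]
{Lie-like decompositions of definable groups \\ via minimal supplements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Conversano's structure theorem for a definably
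connected group $G$ in an o-minimal expansion of an ordered group. Let $N$ be
the maximal normal definable torsion-free subgroup of $G$. Then $G/N$ has a
maximal definably compact subgroup $K$, unique up to conjugacy, with a definable
torsion-free complement. Moreover $G=PH$, where $H$ is torsion-free and $P$ is a
union of conjugates of a maximal $0$-subgroup.

We obtain $K$ by linear algebra. For $P$ we take any minimal definable subgroup
that maps onto $K$, and we show that it has the required form by averaging a
bounded cocycle.
\end{abstract}

\tableofcontents

\section{Introduction}

A group definable in an o-minimal structure has a canonical manifold topology
(\cite{pi}), and much of Lie theory has a definable counterpart. One statement
that does not carry over as it stands is Iwasawa's theorem (\cite{iwa}): a
connected Lie group has a maximal compact subgroup $K$, unique up to conjugacy,
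and is homeomorphic to $K\times\R^s$. Indeed, Strzebonski's semialgebraic abelian
group \cite[5.3]{str} has infinitely many torsion points, while all its
definably compact subgroups are finite.

Conversano found two ways to recover the theorem. One can pass to a canonical
quotient, or one can stay inside the group and replace maximal tori by
$0$-Sylow subgroups, whose definition is recalled in Section~\ref{prel}.

\begin{theo}[{\cite[3.6, 4.3, 6.3, 10.2, 11.5]{c09}}]\label{main}
Let $G$ be a group definable in an o-minimal expansion $\M$ of an ordered group.
\begin{enumerate}
\item[$(a)$] $G$ has a normal definable torsion-free subgroup $N$ containing all
the others. If $G$ is solvable, then $G/N$ is definably compact.
\end{enumerate}
Suppose now that $G$ is definably connected.
\begin{enumerate}
\item[$(b)$] $G/N$ has maximal definably compact subgroups. They are definably
connected and conjugate, and every definably compact subgroup lies in one of
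them. If $K$ is one of them, then $G/N$ has a maximal definable torsion-free
subgroup $\bar H$ with
\[
G/N=K\bar H,\qquad K\cap\bar H=\{e\}.
\]
\item[$(c)$] For each $0$-Sylow $A$ of $G$ there are definably connected
subgroups $P$ and $H\supseteq N$, with $H$ maximal definable torsion-free, such
that
\[
G=PH,\qquad P=\bigcup_{x\in P}A^x,\qquad P\cap H=P\cap N=A\cap N.
\]
The group $A\cap N$ is central in $P$, it is the largest definable torsion-free
subgroup of $P$, and $P/(A\cap N)$ is definably isomorphic to $K$.
\item[$(d)$] If $\M$ expands a real closed field $M$, then $G$ is definably
homeomorphic to $K\times M^s$, where $s$ is the largest dimension of a definable
torsion-free subgroup of $G$. Hence $G$ is definably homotopy equivalent to $K$.
\end{enumerate}
\end{theo}

The results of \cite{c09} were published in \cite{c13,c14}. Part $(a)$ is also
in \cite{cp}, later refinements are in \cite{c22}, and \cite{co} is a recent
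guide to the subject. The purpose of this paper is to give a simpler proof of
the whole theorem.

The main saving concerns $(c)$. In \cite[Sections 7--10]{c09} the group $P$ is
built from its pieces. One proves that definable Levi subgroups are conjugate,
splits linear extensions, splits extensions of semisimple definably compact
groups, and proves that maximal semisimple definably compact subgroups are
conjugate. One then constructs a complement of $H$ which need not be definable,
and computes its definable hull. This uses the theorems of Hrushovski, Peterzil
and Pillay on commutator subgroups and central extensions (\cite{hpp}).

None of these steps is needed here. We let $P$ be \emph{any minimal definable
subgroup of $G$ that maps onto $K$}. Part $(c)$ then follows from one statement
(Theorem~\ref{minimal}): if a normal torsion-free subgroup with definably compact
quotient has no proper definable supplement, then it is central and lies in every
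$0$-Sylow. The key case is a central extension with one-dimensional kernel. There
the union of the $0$-Sylows gives a section with bounded cocycle. We divide the
cocycle by its supremum, take standard parts, and average.

Parts $(a)$ and $(b)$ also become simpler. One commutator computation
(Proposition~\ref{reductive}) replaces both the induction on solvable groups and
the splitting theorem for extensions with definably compact kernel. The
semisimple case is treated directly over a real closed field, by Gram--Schmidt
and the inequality between the arithmetic and geometric means. So we do not use
the Iwasawa decomposition of Lie groups, the conjugacy of their maximal compact
subgroups, or the semialgebraicity of definably compact linear groups.

We do not use any result proved in \cite{c09}. The results we quote are stated as
Facts. They are background results also quoted in \cite{c09}, with three
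exceptions: the existence of a Cartan involution, the ordering of one-dimensional
torsion-free groups, and the volume of Berarducci and Otero.

Several ideas are borrowed. Lemma~\ref{N} and Section~\ref{homotopy} follow
\cite{c09}, as does the plan of deducing $(b)$ from the solvable and semisimple
cases. Minimal supplements and Frattini's argument come from finite group theory;
Frattini's argument for $0$-Sylows appears in \cite{c22}. The use of torsion in
Lemma~\ref{rigid} is the usual rigidity of tori (compare
\cite[Section 5]{ps00}). The averaging is the standard proof that amenable groups
have no bounded cohomology (\cite{joh}). Proposition~\ref{linear} adapts the
classical Gram--Schmidt argument for $\GL_n$ and the circumcentre proof of
Cartan's fixed point theorem.

\subsection{The structure of the paper}
\textit{Section 2} fixes conventions and recalls the Euler characteristic.
\textit{Section 3} proves $(a)$ and \textit{Section 4} proves $(b)$.
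\textit{Section 5} contains the theorem on minimal supplements, from which $(c)$
is deduced in \textit{Section 6}. Part $(d)$ is proved in \textit{Section 7}.

\section{Preliminaries}\label{prel}

Throughout, $\M$ is an o-minimal expansion of an ordered group. From now on
\textbf{groups and subgroups are definable} (with parameters) unless they are
called abstract. The words \textbf{compact} and \textbf{connected} mean definably
compact and definably connected. We write $X^g=gXg^{-1}$. A subgroup $L$ of $G$ is
a \textbf{supplement} of a subgroup $N$ if $G=LN$. It is a \textbf{complement} if
also $L\cap N=\{e\}$.

We use the basic theory freely (\cite{vdd,pi,pst}). Subgroups are closed and
satisfy the descending chain condition, and quotients are definable and carry the
quotient topology. Definable choice and curve selection hold, so continuous
definable images of compact sets are compact. A connected group centralizes its
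finite normal subgroups. The \textbf{solvable radical} of a group is its largest
connected solvable normal subgroup. An infinite group is \textbf{semisimple} if it
has no infinite abelian normal subgroup; equivalently, its solvable radical is
trivial. If $F$ is a definable real closed field, the structure induced on $F$ is
o-minimal, and a subgroup of $\GL_n(F)$ is compact exactly when it is closed and
bounded in $F^{n^2}$.

Let $E$ denote the o-minimal Euler characteristic.

\begin{fact}[{\cite{str}, \cite{pps1}, \cite[Section 2]{ps05}}]\label{euler}
\leavevmode
\begin{enumerate}
\item[$(a)$] If $L\le H\le G$, then $E(G/L)=E(G/H)E(H/L)$.
\item[$(b)$] $G$ is torsion-free if and only if $E(G)=\pm1$. A connected group
which is not torsion-free has $E(G)=0$.
\item[$(c)$] A torsion-free group is connected and solvable. If it is not trivial,
it has a normal subgroup of codimension one.
\item[$(d)$] A connected abelian group is divisible, and has finitely many
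elements of each finite order.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[1.2]{pst}, \cite{eo,pet}}]\label{dich}
A group is compact if and only if its only torsion-free subgroup is $\{e\}$.
\end{fact}

Thus the class of compact groups and the class of torsion-free groups are both
closed under subgroups, quotients and extensions. Only the trivial group belongs
to both. We use this without comment.

A \textbf{$0$-group} is a group $A$ with $E(A/L)=0$ for every proper subgroup $L$.
We count the trivial group as a $0$-group. A \textbf{$0$-Sylow} of $G$ is a
maximal $0$-subgroup. By the facts above, compact connected abelian groups are
$0$-groups.

\begin{fact}[\cite{str}]\label{sylow}
Every $0$-group is connected and abelian. Every $0$-subgroup of $G$ lies in a
$0$-Sylow, and the $0$-Sylows of $G$ are conjugate. A $0$-subgroup $A$ is a
$0$-Sylow if and only if $E(G/A)\ne0$.
\end{fact}

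By the last criterion and Fact~\ref{euler}$(a)$, the image of a $0$-Sylow in a
quotient of $G$ is a $0$-Sylow of that quotient.

\begin{lem}\label{rigid}\leavevmode
\begin{enumerate}
\item[$(a)$] If a subgroup $L$ of a connected abelian group $Q$ contains the
torsion of $Q$, then $Q/L$ is torsion-free.
\item[$(b)$] A normal $0$-subgroup $B$ of a connected group $G$ is central.
\end{enumerate}
\end{lem}

\begin{proof}
$(a)$ Suppose that $q$ has finite order modulo $L$. Then $q^m\in L^0$ for some
$m\ge1$, so $q^m=r^m$ with $r\in L^0$. Since $qr^{-1}$ is torsion, $q\in L$.

$(b)$ For each $m$, the $m$-torsion of $B$ is finite and normal in $G$, hence
central. By $(a)$ we get $E(B/(B\cap Z(G)))=\pm1$, so $B\subseteq Z(G)$.
\end{proof}

\section{The maximal normal torsion-free subgroup}

\begin{lem}\label{N}
Every group $G$ has a largest normal torsion-free subgroup $\Nn(G)$. The group
$\Nn(G/\Nn(G))$ is trivial, and if $L\lhd G$ then $\Nn(L)\subseteq\Nn(G)$.
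\end{lem}

\begin{proof}
A product of two normal torsion-free subgroups is torsion-free, hence connected.
So a normal torsion-free subgroup of maximal dimension contains all the others.
The second claim holds because extensions of torsion-free groups are
torsion-free. The third holds because $\Nn(L)$ is invariant under definable
automorphisms of $L$.
\end{proof}

\begin{prop}\label{reductive}
Let $G$ be connected with $\Nn(G)=\{e\}$, and let $Z=Z(G)^0$. Then $Z$ is compact
and $G/Z$ is semisimple or trivial.
\end{prop}

\begin{proof}
If $B$ is a connected abelian normal subgroup of $G$, then $\Nn(B)=\{e\}$. So $B$
is compact by Fact~\ref{dich}, and central by Lemma~\ref{rigid}$(b)$. Hence $Z$ is
compact and contains every such $B$.

Let $Q=L/Z$ be a connected abelian normal subgroup of $G/Z$. The commutator of $L$
induces a definable map $\beta\colon Q\times Q\to Z$ which is a homomorphism in
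each variable. Since $Q$ is divisible, $\beta(x,y)=e$ whenever $y$ is torsion. By
Lemma~\ref{rigid}$(a)$, the subgroup $\beta(x,Q)$ of the compact group $Z$ is
torsion-free, hence trivial. So $L$ is abelian. It is also connected and normal,
so $L=Z$.
\end{proof}

\begin{cor}\label{solvable}
If $G$ is solvable, then $G/\Nn(G)$ is compact. If $G$ is also connected, then
$G/\Nn(G)$ is abelian.
\end{cor}

\begin{proof}
Apply the proposition to $G^0/\Nn(G)$. A solvable group is not semisimple, so
this group is compact and abelian. It has finite index in $G/\Nn(G)$.
\end{proof}

This proves Theorem~\ref{main}$(a)$.

\section{Maximal compact subgroups}

\subsection{Automorphism groups of semisimple Lie algebras}

\begin{fact}[{\cite[4.1, 2.36, proof of 2.37]{pps1}}]\label{pps}
Let $G$ be connected and semisimple. Then $Z(G)$ is finite, and $G/Z(G)$ is
definably isomorphic to a finite direct product of groups $\Aut(\g_i)^0$, where
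$\g_i$ is a simple Lie algebra over a definable real closed field $F_i$.
\end{fact}

\begin{fact}[{\cite[6.18]{kna}}]\label{cartan}
A real semisimple Lie algebra with Killing form $\kappa$ has an involutive
automorphism $\theta$ such that $\langle v,w\rangle=-\kappa(v,\theta w)$ is
positive definite.
\end{fact}

In each dimension this is a first-order statement about structure constants, so
it holds over every real closed field. Let $O_n$ be the orthogonal group, and let
$T_n^+$ be the torsion-free group of upper triangular matrices with positive
diagonal.

\begin{prop}\label{linear}
Let $\g$ be a semisimple Lie algebra over a definable real closed field $F$, and
let $\Gamma=\Aut(\g)$. There is a basis of $\g$ in which, with
$H=\Gamma\cap T_n^+$:
\begin{enumerate}
\item[$(a)$] $\Gamma=(\Gamma\cap O_n)H$;
\item[$(b)$] for every compact subgroup $C$ of $\Gamma$ there is $h\in H$ with
$C^h\subseteq O_n$.
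\end{enumerate}
\end{prop}

\begin{proof}
Take a basis which is orthonormal for the form in Fact~\ref{cartan}. Every
$g\in\Gamma$ preserves $\kappa$, so $\det g=\pm1$ and
$g^t=\theta g^{-1}\theta\in\Gamma$. Let $X$ be the set of positive definite
symmetric matrices in $\Gamma$. It is closed in $F^{n^2}$, and $g^tXg=X$ for
$g\in\Gamma$. The eigenspaces of any $x\in X$ satisfy
$[V_\lambda,V_\mu]\subseteq V_{\lambda\mu}$. It follows that $\sqrt x\in X$.

Choose $p\in X$ with the largest possible number of distinct eigenvalues. From now
on $V_\lambda$ denotes the $\lambda$-eigenspace of $p$, and
$V_{\ge\lambda}$, $V_{>\lambda}$, $V_{\le\lambda}$ are the corresponding sums of
eigenspaces. After an orthogonal change of basis, $p$ is diagonal with
non-increasing entries.

\smallskip
\emph{Claim. Every $x\in X$ equals $h^th$ for some $h\in H$.}

For $\lambda>0$ put
\[
W_\lambda=V_{\ge\lambda}\cap x^{-1}V_{\le\lambda}.
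\]
This is the orthogonal complement of $V_{>\lambda}$ in $V_{\ge\lambda}$ for the
inner product $\langle xv,w\rangle$. Since $x$ is an automorphism,
$[W_\lambda,W_\mu]\subseteq W_{\lambda\mu}$. Let $u$ be the linear map sending
$v\in V_\lambda$ to the unique element of $W_\lambda$ congruent to $v$ modulo
$V_{>\lambda}$. It is upper unitriangular. For $v\in V_\lambda$ and $w\in V_\mu$,
both $u[v,w]$ and $[uv,uw]$ lie in $W_{\lambda\mu}$ and are congruent to $[v,w]$
modulo $V_{>\lambda\mu}$. So they are equal, and $u\in H$.

The spaces $W_\lambda$ are pairwise orthogonal for $\langle xv,w\rangle$, so
$d=u^txu\in X$ preserves each $V_\lambda$. Hence $p^md\in X$ for all integers
$m\ge0$. Its eigenvalues are the products $\lambda^m\alpha$, where $\alpha$ is an
eigenvalue of $d$ on $V_\lambda$. For all but finitely many $m$, distinct pairs
$(\lambda,\alpha)$ give distinct products. By the choice of $p$, the matrix $d$ is
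therefore scalar on each $V_\lambda$. So $\sqrt d\in H$, and
$h=\sqrt d\,u^{-1}$ proves the claim.

\smallskip
$(a)$ Given $g\in\Gamma$, write $g^tg=h^th$ with $h\in H$. Then $gh^{-1}\in O_n$.

\smallskip
$(b)$ For $x\in X$ put
\[
f(x)=\max_{\gamma\in C}\tr(\gamma^tx\gamma).
\]
This function is definable and continuous, and $f(x)\ge\tr x$. So its sublevel
sets are closed and bounded, and it has a minimum on $X$.

The minimum is attained at only one point. Indeed, let $x\ne y$ be in $X$. Write
$x=g^tg$ and $y=g^tqg$ with $g=\sqrt x$ and $q\in X$, and put
$z=g^t\sqrt q\,g\in X$. Then
\[
x+y-2z=a^ta,\qquad\text{where } a=(1-\sqrt q)\,g\ne0 .
\]
Since $\tr(\gamma^ta^ta\gamma)>0$ for every $\gamma\in C$, we get
$2f(z)<f(x)+f(y)$. So $x$ and $y$ are not both minimum points.

As $f(\gamma^tx\gamma)=f(x)$ for $\gamma\in C$, the minimum point $x$ satisfies
$\gamma^tx\gamma=x$ for all $\gamma\in C$. Writing $x=h^th$ with $h\in H$, this
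says that $hCh^{-1}\subseteq O_n$.
\end{proof}

Since $H$ is connected, the proposition also holds with $\Gamma^0$ in place of
$\Gamma$. In particular, if $\Gamma^0$ is compact then $\Gamma^0\subseteq O_n$.

\subsection{The general case}

\begin{theo}\label{KH}
Let $G$ be connected with $\Nn(G)=\{e\}$. Then $G$ has a compact connected subgroup
$K$ and a torsion-free subgroup $H$ such that multiplication $K\times H\to G$ is a
homeomorphism, and every compact subgroup of $G$ lies in a conjugate of $K$.
\end{theo}

\begin{proof}
By Proposition~\ref{reductive} and Fact~\ref{pps}, $G$ has a compact solvable
normal subgroup $Z$ such that $G/Z$ is a (possibly empty) product of groups
$\Aut(\g_i)^0$. Apply Proposition~\ref{linear} to each factor. We get $G/Z=K'H'$,
where $K'$ is compact, $H'$ is torsion-free, and every compact subgroup of $G/Z$
lies in a conjugate of $K'$.

Let $K$ and $L$ be the preimages of $K'$ and $H'$ in $G$. Then $K$ is compact, and
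its conjugates contain all compact subgroups of $G$. Put $H=\Nn(L)$. The group $L$
is solvable, so $L/H$ is compact by Corollary~\ref{solvable}. Thus $L/ZH$ is both
compact and torsion-free. Hence $L=ZH$ and $G=KH$.

Since $K\cap H=\{e\}$, multiplication $K\times H\to G$ is a continuous bijection.
Suppose that a definable curve $k_th_t$ converges to $kh$. Then $k_t$ converges in
the compact group $K$, so $h_t$ converges in the closed subgroup $H$. The two
limits must be $k$ and $h$. So the inverse map is continuous. In particular $K$ is
a continuous image of $G$, and is connected.
\end{proof}

A compact subgroup containing $K$ meets $H$ trivially, and so equals $K$. In the
same way $H$ is a maximal torsion-free subgroup. The maximal compact subgroups are
therefore the conjugates $K^g$, and $H^g$ is a complement of $K^g$. Applied to
$G/\Nn(G)$, this proves Theorem~\ref{main}$(b)$.

\section{Extensions of compact groups by torsion-free groups}

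\begin{fact}[{\cite{ber}, \cite[1.2]{edm}}]\label{cover}
A compact connected group is the union of its $0$-Sylows.
\end{fact}

Let $G$ be connected, and let $N$ be a normal torsion-free subgroup with $G/N$
compact. By this fact, every $0$-Sylow $A$ of $G$ satisfies
\begin{equation}\label{union}
G=\bigcup_{x\in G}A^xN.
\end{equation}

\subsection{Central extensions}

\begin{fact}[{\cite{raz}, \cite{str}}]\label{ordered}
A one-dimensional torsion-free group has a definable order which induces its
topology and makes it a divisible ordered abelian group. Its definable subsets are
finite unions of points and intervals.
\end{fact}

\begin{fact}[{\cite{bo}; see also \cite[Section 1]{ms}}]\label{volume}
Let $F$ be an o-minimal expansion of a real closed field. For a definable set
$X\subseteq[-1,1]^d$, let $\vol X$ be the Lebesgue measure of the standard part
$\st X\subseteq\R^d$, computed in an $\omega$-saturated elementary extension. Then
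$\vol$ is finitely additive.
\end{fact}

By an \textbf{invariant measure} on a group we mean a real-valued, left-invariant,
finitely additive probability measure on its definable subsets.

\begin{lem}\label{measure}
Let $K$ be a group with a finite normal subgroup $Z$ such that $K/Z$ is a subgroup
of $O_n(F)$, for a definable real closed field $F$. Then $K$ has an invariant
measure.
\end{lem}

\begin{proof}
The group $K/Z$ acts freely on $\Omega=\{a\in\GL_n(F):\tr(a^ta)\le1\}$ by left
multiplication. It acts by orthogonal maps $g$ of $F^{n^2}$, and these preserve
$\vol$ because $\st(gX)=\st(g)\st(X)$. Let $Y$ be a definable set of
representatives for the orbits. Then $X\mapsto\vol(XY)/\vol\Omega$ is an invariant
measure on $K/Z$. For definable $X\subseteq K$, integrate the function
$kZ\mapsto|X\cap kZ|/|Z|$ against it.
\end{proof}

\begin{prop}\label{central}
Let $G$ be connected, and let $N$ be a one-dimensional central torsion-free
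subgroup such that $K=G/N$ is compact. If the $0$-Sylows of $G$ are compact, then
$N$ has a complement.
\end{prop}

\begin{proof}
We use induction on $\dim K$. Let $A$ be a $0$-Sylow of $G$. If $K$ is abelian,
then $A$ is a complement by \eqref{union}.

Suppose that $K$ has a proper nontrivial connected normal subgroup $G_1/N$. By
induction, $G_1=C\times N$ for some compact $C$. This $C$ is the largest compact
subgroup of $G_1$, so it is normal in $G$. By induction again, $NC/C$ has a
complement in $G/C$. Its preimage is a complement of $N$ in $G$.

So we may assume that $K$ is not abelian and has no such subgroup. By
Proposition~\ref{reductive} and Fact~\ref{pps}, $Z(K)$ is finite and $K/Z(K)$ is a
single group $\Aut(\g)^0$. Being compact, it lies in some $O_n(F)$. Hence $K$ has
an invariant measure $\mu$.

\smallskip
\emph{A section.} Let $S=\bigcup_{x\in G}A^x$. This set is compact, as it is the
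image of $K\times A$ under the continuous map $(xN,a)\mapsto xax^{-1}$. By
\eqref{union}, $G=SN$. Moreover $S$ meets each coset of $N$ only once. Indeed, let
$s\in A^x$ and $sn\in A^y$ with $n\in N$. Both elements lie in the abelian group
$Q=Z(C_G(s))$. So $n$ lies in the compact group $(A^x\cap Q)(A^y\cap Q)$, and
$n=e$.

Write $N$ additively. Define $\varphi\colon G\to N$ by $\varphi(sn)=n$ for $s\in S$
and $n\in N$, and put
\[
c(g,h)=\varphi(gh)-\varphi(g)-\varphi(h).
\]
This depends only on the classes of $g$ and $h$ modulo $N$, so we regard $c$ as a
definable function on $K\times K$. It satisfies
\begin{equation}\label{cocycle}
c(g,h)+c(gh,k)=c(h,k)+c(g,hk),\qquad c(g,g^m)=0\quad(m\ge1).
\end{equation}
The first identity is formal, and the second holds because $S$ is closed under
taking powers. The values of $c$ lie in the compact set $S^{-1}SS\cap N$. So by
Fact~\ref{ordered} the supremum $D=\sup|c|$ exists in $N$.

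\smallskip
\emph{Averaging.} Suppose that $D>0$. Let $b(g,h)\in[-1,1]\subseteq\R$ be the
standard part of ``$c(g,h)/D$'', that is,
\[
b(g,h)=\inf\{q\in\Q: c(g,h)\le qD\}.
\]
Taking standard parts is additive, so $b$ also satisfies \eqref{cocycle}. For
fixed $g$ and $q$, the set $\{k:c(g,k)\le qD\}$ is definable. Hence $b(g,\cdot)$ is
a uniform limit of step functions with definable steps, and we can put
\[
f(g)=\int_K b(g,k)\,d\mu(k)\ \in[-1,1].
\]
Integrating the first identity of \eqref{cocycle} over $k$, and using the
invariance of $\mu$, we obtain
\[
b(g,h)=f(g)+f(h)-f(gh).
\]
The second identity now gives $f(g^m)=mf(g)$ for all $m\ge1$. Since $f$ is
bounded, $f=0$, and so $b=0$. But by the choice of $D$ some value of $|c|$ exceeds
$D/2$, a contradiction.

Thus $c=0$. So $\varphi$ is a homomorphism, and its kernel $S$ is a complement of
$N$.
\end{proof}

\subsection{Minimal supplements}

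By \cite[3.1, 3.2]{pps1}, a connected centerless group is a direct product of
linear groups over definable real closed fields. Applying \cite[4.5]{pps3} to each
factor gives the following.

\begin{fact}\label{levi}
If $G$ is connected and centerless, with solvable radical $R$, then $G=RS$ for some
subgroup $S$ which is semisimple or trivial.
\end{fact}

\begin{theo}\label{minimal}
Let $G$ be connected, and let $N$ be a normal torsion-free subgroup with $G/N$
compact. If $N$ has no proper supplement in $G$, then $N$ is central and lies in
every $0$-Sylow of $G$.
\end{theo}

\begin{proof}
The hypotheses pass to every quotient of $G$, with $N$ replaced by its image. We
use induction on $\dim G$. Let $A$ be any $0$-Sylow of $G$, and let $Z=Z(G)$.

\smallskip
\emph{Step 1: if $G$ is centerless, then $N$ is trivial.} Let $R\supseteq N$ be the
solvable radical, and let $B$ be a $0$-Sylow of $R$. The compact group $R/N$ is
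abelian by Corollary~\ref{solvable}, so $R=NB$ by \eqref{union}. Every conjugate of
$B$ in $G$ is a $0$-Sylow of $R$, hence a conjugate of $B$ in $R$. Therefore
\[
G=R\cdot N_G(B)=N\cdot N_G(B).
\]
By hypothesis $N_G(B)=G$. So $B$ is central by Lemma~\ref{rigid}$(b)$, hence
trivial, and $R=N$. Now the group $S$ of Fact~\ref{levi} is a supplement of $N$.
Thus $G=S$, and $R$ is trivial.

\smallskip
\emph{Step 2: $N$ is central.} Suppose that $Z$ is finite. If $z$ is central modulo
$Z$, then $g\mapsto[z,g]$ is a definable homomorphism from $G$ to $Z$, and so is
trivial. Thus $G/Z$ is centerless, and Step~1 gives $N\subseteq Z$.

Suppose that $Z$ is infinite. The induction hypothesis for $G/Z$ gives
$N\subseteq A^xZ$ for every $x\in G$. So all the groups $A^xN$ are abelian, and $N$
is central by \eqref{union}.

\smallskip
\emph{Step 3: $N\subseteq A$.} Otherwise, by Fact~\ref{euler}$(c)$, there is a
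subgroup $N_1$ of codimension one in $N$ that contains $A\cap N$. It is normal in
$G$ by Step~2. We have $AN_1\cap N=N_1$, so the $0$-Sylow $AN_1/N_1$ of $G/N_1$
embeds in $G/N$ and is compact. By Proposition~\ref{central}, $N/N_1$ has a
complement in $G/N_1$. Its preimage is a proper supplement of $N$, a
contradiction.
\end{proof}

\section{A definable Lie-like decomposition}

\begin{proof}[Proof of Theorem~\ref{main}$(c)$]
Let $\pi\colon G\to G/N=K\bar H$ be the projection, and put
$H=\pi^{-1}(\bar H)$. This group is torsion-free, hence connected. By the
descending chain condition there is a minimal subgroup $P$ with $\pi(P)=K$. It is
connected, because $\pi(P^0)=K$. Since $N\subseteq H$ and $K\cap\bar H=\{e\}$, we
have
\[
G=PH,\qquad P\cap H=P\cap N,\qquad P/(P\cap N)\cong K.
\]

The set $G/P$ is in definable bijection with $H/(H\cap P)$, so $E(G/P)=\pm1$. By
Fact~\ref{sylow}, the $0$-Sylows of $P$ are therefore $0$-Sylows of $G$. After
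conjugating $P$ and $H$ by one element of $G$, we may assume that $A$ is a
$0$-Sylow of $P$.

By minimality, $P\cap N$ has no proper supplement in $P$. By
Theorem~\ref{minimal}, it is central in $P$ and contained in $A$. So
$P\cap N=A\cap N$, and \eqref{union} for $P$ reads $P=\bigcup_{x\in P}A^x$.

Since $K$ is compact, every torsion-free subgroup of $P$ lies in $P\cap N$.
Finally, if $H'\supseteq H$ is a torsion-free subgroup of $G$, then
$H'=(H'\cap P)H=H$.
\end{proof}

\begin{cor}
A connected group $G$ is the product of a compact subgroup and a torsion-free
subgroup if and only if its $0$-Sylows are compact. In that case $P$ is a maximal
compact subgroup of $G$, and $H$ is a complement of $P$.
\end{cor}

\begin{proof}
If $A$ is compact, then $P\cap H=A\cap N=\{e\}$, so $P\cong K$ is compact. It is
maximal because it has a torsion-free complement. Conversely, if a compact
subgroup $C$ has a torsion-free supplement, then $E(G/C)=\pm1$. So the $0$-Sylows
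of $C$ are $0$-Sylows of $G$.
\end{proof}

\begin{rem}
The construction in \cite{c09} passes through an abstract complement of $H$. We did
not need one, but it can be recovered from $P$ if one does use \cite{hpp}. Put
$C=A\cap N$. By Fact~\ref{cover}, the preimage of $Z(P/C)$ lies in every $A^x$ with
$x\in P$, and so is central in $P$. Thus $P/Z(P)$ is compact, and is semisimple or
trivial. For such groups, \cite[6.5]{hpp} says that $[P,P]$ is definable, and is
semisimple or trivial. Hence $[P,P]\cap C=\{e\}$. The divisible group $C$ is then
an abstract direct factor of $P/[P,P]$. So $P=C\times K_0$ for an abstract subgroup
$K_0$, and $K_0$ is an abstract complement of $H$ in $G$.

In \cite[9.13, 9.14]{c09} it is stated that $K_0$ can be chosen to contain any
prescribed abstract complement $T$ of $C$ in $A$. This needs a restriction on $T$.
Let $G=\SO_3(\R)\times A'$, where $A'$ is Strzebonski's non-compact $0$-group, and
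write $A'=N\times T'$ abstractly. Take a nontrivial abstract homomorphism
$\psi\colon\SO_2(\R)\to N$, and let
$T=\{(t,\psi(t)t'):t\in\SO_2(\R),\ t'\in T'\}$. Every abstract complement of the
central subgroup $N$ contains $[G,G]=\SO_3(\R)$. If it contained $T$, it would
contain the image of $\psi$, which is impossible. Theorem~\ref{main} is not
affected.
\end{rem}

\section{Homotopy equivalence}\label{homotopy}

In this section $\M$ expands a real closed field $M$.

\begin{fact}[{\cite[5.7, 5.1]{ps05}}]\label{contractible}
An $n$-dimensional torsion-free group is definably homeomorphic to $M^n$. If $N$ is
a torsion-free subgroup of $G$, then $G\to G/N$ has a continuous definable section.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{main}$(d)$]
Let $\sigma$ be a continuous definable section of $\pi\colon G\to G/N$. Then
$(y,n)\mapsto\sigma(y)n$ is a definable homeomorphism $G/N\times N\to G$. By
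Theorem~\ref{KH} and Fact~\ref{contractible}, $G$ is definably homeomorphic to
$K\times M^s$, where $s=\dim\bar H+\dim N$. This is the dimension of the
torsion-free group $\pi^{-1}(\bar H)$. If $H'$ is any torsion-free subgroup of $G$,
then $\pi(H')\cap K=\{e\}$. So $\dim\pi(H')\le\dim\bar H$, and $\dim H'\le s$.
\end{proof}

\section{Summary}

For a connected group $G$, the subgroups in Theorem~\ref{main} are found as
follows.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cll}
\textsc{Subgroup} & \textsc{Obtained as} & \textsc{Main step}\\
$N$ & normal torsion-free, of maximal dimension & Lemma~\ref{N}\\
$K$ & the preimage in $G/N$ of the orthogonal matrices & Proposition~\ref{linear}\\
$H$ & $\Nn$ of the preimage in $G$ of the triangular matrices & Corollary~\ref{solvable}\\
$P$ & a minimal subgroup of $G$ mapping onto $K$ & Theorem~\ref{minimal}
\end{tabular}
\end{center}

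\begin{thebibliography}{99}

\bibitem{ber} \textsc{A. Berarducci}, Zero-groups and maximal tori, in
\textit{Logic Colloquium 2004}, Lecture Notes in Logic \textbf{29} (2008);
arXiv:math/0511162.

\bibitem{bo} \textsc{A. Berarducci and M. Otero}, An additive measure in o-minimal
expansions of fields, \textit{Q. J. Math.} \textbf{55} (2004), 411--419.

\bibitem{c09} \textsc{A. Conversano}, Lie-like decompositions of groups definable in
o-minimal structures, arXiv:0912.4753 (2009).

\bibitem{c13} \textsc{A. Conversano}, Maximal compact subgroups in the o-minimal
setting, \textit{J. Math. Log.} \textbf{13} (2013).

\bibitem{c14} \textsc{A. Conversano}, A reduction to the compact case for groups
definable in o-minimal structures, \textit{J. Symb. Log.} \textbf{79} (2014),
45--53.

\bibitem{c22} \textsc{A. Conversano}, A Jordan--Chevalley decomposition beyond
algebraic groups, arXiv:2203.02637.

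\bibitem{co} \textsc{A. Conversano and A. Onshuus}, \textit{Lie groups and
o-minimality. A guide on groups definable in o-minimal structures}, MODNET preprint
(2026).

\bibitem{cp} \textsc{A. Conversano and A. Pillay}, Connected components of definable
groups and o-minimality I, \textit{Adv. Math.} \textbf{231} (2012), 605--623.

\bibitem{vdd} \textsc{L. van den Dries}, \textit{Tame topology and o-minimal
structures}, Cambridge University Press, 1998.

\bibitem{edm} \textsc{M. Edmundo}, A remark on divisibility of definable groups,
\textit{Math. Log. Q.} \textbf{51} (2005).

\bibitem{eo} \textsc{M. Edmundo and M. Otero}, Definably compact abelian groups,
\textit{J. Math. Log.} \textbf{4} (2004), 163--180.

\bibitem{hpp} \textsc{E. Hrushovski, Y. Peterzil and A. Pillay}, On central
extensions and definably compact groups in o-minimal structures,
\textit{J. Algebra} \textbf{327} (2011), 71--106.

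\bibitem{iwa} \textsc{K. Iwasawa}, On some types of topological groups,
\textit{Ann. of Math.} \textbf{50} (1949), 507--558.

\bibitem{joh} \textsc{B. E. Johnson}, \textit{Cohomology in Banach algebras},
Mem. Amer. Math. Soc. \textbf{127} (1972).

\bibitem{kna} \textsc{A. W. Knapp}, \textit{Lie groups beyond an introduction},
second edition, Birkh\"auser, 2002.

\bibitem{ms} \textsc{J. Ma\v{r}\'ikov\'a and M. Shiota}, Measuring definable sets in
o-minimal fields, arXiv:1402.4787.

\bibitem{pet} \textsc{Y. Peterzil}, Returning to semi-bounded sets,
\textit{J. Symb. Log.} \textbf{74} (2009), 597--617.

\bibitem{pps1} \textsc{Y. Peterzil, A. Pillay and S. Starchenko}, Definably simple
groups in o-minimal structures, \textit{Trans. Amer. Math. Soc.} \textbf{352}
(2000), 4397--4419.

\bibitem{pps3} \textsc{Y. Peterzil, A. Pillay and S. Starchenko}, Linear groups
definable in o-minimal structures, \textit{J. Algebra} \textbf{247} (2002), 1--23.

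\bibitem{ps00} \textsc{Y. Peterzil and S. Starchenko}, Definable homomorphisms of
abelian groups in o-minimal structures, \textit{Ann. Pure Appl. Logic}
\textbf{101} (2000), 1--27.

\bibitem{ps05} \textsc{Y. Peterzil and S. Starchenko}, On torsion-free groups in
o-minimal structures, \textit{Illinois J. Math.} \textbf{49} (2005), 1299--1321.

\bibitem{pst} \textsc{Y. Peterzil and C. Steinhorn}, Definable compactness and
definable subgroups of o-minimal groups, \textit{J. London Math. Soc.} \textbf{59}
(1999), 769--786.

\bibitem{pi} \textsc{A. Pillay}, On groups and fields definable in o-minimal
structures, \textit{J. Pure Appl. Algebra} \textbf{53} (1988), 239--255.

\bibitem{raz} \textsc{V. Razenj}, One-dimensional groups over an o-minimal structure,
\textit{Ann. Pure Appl. Logic} \textbf{53} (1991), 269--277.

\bibitem{str} \textsc{A. Strzebonski}, Euler characteristic in semialgebraic and
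other o-minimal groups, \textit{J. Pure Appl. Algebra} \textbf{96} (1994), 173--201.

\end{thebibliography}

\end{document}
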